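\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{cgthm}{Theorem of Casson and Gordon}
\newtheorem*{morsethm}{Morse's cancellation theorem}
\newtheorem*{productthm}{Product theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fibering ribbon disk complements one handle at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller proved that the fibration of a fibered knot extends over the complement of a ribbon disk, with handlebody fibers, whenever the bands of the disk are transverse to the fibration. We give a short proof of this theorem and of its analogue for ribbon concordances. One formula extends the map to $S^1$ across every handle of the complement without critical points, and a count shows that the critical points left on the boundary cancel. More generally, the argument applies when the $2$-handles are attached along curves of degree zero with one maximum and one minimum each.
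\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a fibered knot bounds a disk in $B^4$, one can try to continue the fibration over the complement of the disk. We begin with the terminology for this problem. Throughout, manifolds are smooth, compact and orientable, $I=[0,1]$, and $\nu$ denotes an open tubular neighborhood.

\begin{definition}
A knot $K\subset S^3$ is \emph{fibered} if $X_K=S^3\setminus\nu(K)$ fibers over $S^1$ with a Seifert surface as fiber.

A properly embedded disk $D\subset B^4$ is a \emph{ribbon disk} if the radius restricts to a Morse function on $D$ whose critical points are all minima or saddles. An annulus in $S^3\times I$ joining $K\times 1$ to $J\times 0$ is a \emph{ribbon concordance from $K$ to $J$} if the projection to $I$ has the same property.
\end{definition}

The starting point of the subject is the following consequence of \cite[Theorem 5.1]{CG}.

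\begin{cgthm}
Every fibered ribbon knot bounds a disk in some homotopy $4$-ball whose complement is fibered by handlebodies.
\end{cgthm}

Agol and Ren \cite{AR} give a version for concordances, again in a homotopy $S^3\times I$. These results construct a new $4$-manifold, and so they leave open whether a given complement fibers.

\begin{question}\label{q:main}
Suppose a fibered knot $K$ bounds a ribbon disk $D$. Does the fibration of $X_K$ extend over $B^4\setminus\nu(D)$?
\end{question}

Larson and Meier \cite[Theorem 1.1]{LM} showed that the fibers of any such extension are handlebodies. Miller \cite{Miller} showed that an extension exists under a condition on the saddles. Place the saddles above the minima. They are then recorded by disjoint \emph{fission bands} attached to $K$: the bands respect the orientation of $K$, and surgery on each splits off a new component. Extend the fibers of $X_K$ radially to $K$. We call the bands \emph{transverse} to the fibration if the interior of each core arc is transverse to every fiber.

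The purpose of this paper is to give a short proof of her two theorems.

\begin{theorem}[{\cite[Theorem 1.7]{Miller}}]\label{thm:disk}
Let $D\subset B^4$ be a ribbon disk for a fibered knot $K$. Suppose that, after an isotopy, the fission bands of $D$ are transverse to the fibration of $X_K$. Then this fibration extends to a fibration of $B^4\setminus\nu(D)$ whose fibers are handlebodies.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.9]{Miller}}]\label{thm:conc}
Let $A$ be a ribbon concordance from a fibered knot $K$ to a knot $J$. Suppose that, after an isotopy, the fission bands of $A$ are transverse to the fibration of $X_K$. Then this fibration extends to a fibration of $(S^3\times I)\setminus\nu(A)$ whose fibers are compression bodies.
\end{theorem}

We deduce both from a statement that mentions neither knots nor bands.

\begin{theorem}\label{thm:handles}
Let $f_0\colon X\to S^1$ be a fibration of a connected $3$-manifold with nonempty boundary. Form $W$ from $X\times I$ by attaching $n$ $2$-handles along a framed link in the interior of $X\times 1$, and then $n$ $3$-handles to the same end. Suppose that
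\begin{itemize}
\item on each component of the link, $f_0$ has degree zero and exactly two critical points, both nondegenerate;
\item the resulting end $Y$ of $W$ is connected.
\end{itemize}
Then $f_0$ extends from $X\times 0$ to a fibration $W\to S^1$ that restricts to a fibration of $Y$.
\end{theorem}

Here is the proof in outline. We extend the map across the handles with no critical points on the $4$-manifold, and we record the critical points of its restriction to the moving end. A $2$-handle creates two saddles. A $3$-handle creates $\chi(S^2)=2$ more extrema than saddles. On $Y$ there are therefore equally many extrema and saddles, and they can be cancelled in pairs.

Miller's proof, which to our knowledge is the only one in the literature, follows a circle-valued Morse function through all the $3$-dimensional cross-sections of the complement. It draws on a library of twenty local movies, whose compatibility is checked by singularity charts. Three changes make these unnecessary. We use a handle decomposition of the complement, so nothing happens near the knot. We treat bands and minima by the same calculation (Lemma~\ref{lem:handle}). Finally, we never follow a family of functions through a cancellation, because an inequality between the first and last function is enough (Lemma~\ref{lem:raise}).

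\begin{remark}
Several ideas below come from earlier work. Balancing extrema against saddles and cancelling them in adjacent pairs is Miller's idea \cite[\S\S4.1--4.2]{Miller}; she calls them dots and cones. Miller and Zupan \cite{MZ} use movies to extend singular fibrations over the handles of a disk complement. Signs of boundary critical points and Reeb graphs are standard tools for extending functions without critical points, a problem studied by Blank and Laudenbach \cite{BL}, Curley \cite{Curley} and Barannikov \cite{Bar}; see \cite{Seigneur} for an account. Lemma~\ref{lem:core} is an easy instance of the problem solved by Curley. The argument that identifies the fiber (Lemma~\ref{lem:fiber}) is also standard; compare \cite[\S2]{AR}.
\end{remark}

\subsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:maps}: We define signs of boundary critical points and show how boundary values may be changed.
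\item Section~\ref{sec:blocks}: We cancel pairs of critical points and extend maps across handles.
\item Section~\ref{sec:proofs}: We prove Theorem~\ref{thm:handles}, identify the fiber, and deduce Theorems~\ref{thm:disk} and~\ref{thm:conc}.
\item Section~\ref{sec:comments}: We note a converse to Theorem~\ref{thm:handles} and relate our signs to Miller's movies.
\end{itemize}

\section{Nonsingular maps on manifolds with boundary}\label{sec:maps}

\subsection{Definitions}

We write $S^1=\R/\Z$, so that a real function can be added to a circle-valued one. In this section maps take values in $\R$ or in $S^1$.

\begin{definition}
A map $f$ on a manifold $Y$ is \emph{Morse} if its critical points are nondegenerate with distinct values and, on some collar of $\partial Y$, it is the pullback of a submersion on $\partial Y$. A critical point that is not a local extremum is a \emph{saddle}. We set
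\[d(f)=\#\{\text{local extrema of }f\}-\#\{\text{saddles of }f\}.\]
\end{definition}

Note that $d(f)=\chi(S^2)=2$ when $Y=S^2$.

\begin{definition}
A map $F$ on a manifold $W$ is \emph{nonsingular} if $dF_p\neq0$ on $T_pW$ for every $p\in W$, including boundary points. Let $Y\subset\partial W$ be a submanifold of codimension zero. At a critical point of $F|_Y$, the differential of a nonsingular $F$ has the same nonzero sign on all outward vectors. We call the critical point \emph{positive} or \emph{negative} accordingly.
\end{definition}

\subsection{Raising and lowering boundary values}

\begin{lemma}\label{lem:raise}
Let $F$ be nonsingular on $W$ and put $f=F|_Y$. Let $u\geq0$ be a smooth function whose support $Z$ lies in the interior of $Y$. Suppose every critical point of $f$ in $Z$ is positive. Then $F$ can be changed near $Z$ to a nonsingular map that restricts to $f+u$ on $Y$. The critical points of $f+u$ in $Z$ are positive, and those outside $Z$ keep their signs.

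The same holds with $u\leq 0$ and ``negative'' in place of ``positive''.
\end{lemma}

\begin{proof}
At each point of $Z$ there is an outward vector on which $dF$ is positive. At a critical point of $f$ this is the hypothesis, and at any other point we can add a suitable vector tangent to $Y$. A partition of unity combines these vectors into an outward vector field near $Z$. Its flow gives collar coordinates $(z,t)$, with $-\delta<t\leq0$, in which $\partial_tF>0$ on $Z\times(-\delta,0]$. Choose a nondecreasing function $\beta$ that vanishes near $-\delta$ and has $\beta(0)=1$, and set
\[F'(z,t)=F(z,t)+\beta(t)u(z).\]
Then $\partial_tF'\geq\partial_tF>0$ on $Z\times(-\delta,0]$, and $F'=F$ near every other point. For the last statement, consider $-F$.
\end{proof}

\section{Building blocks: cancellations and handles}\label{sec:blocks}

\subsection{Finding a pair to cancel}

In this subsection and the next, $Y$ is either $S^2$ or a connected $3$-manifold with nonempty boundary, and $f$ is a Morse map on $Y$ with at least one critical point.

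Collapsing each component of each level set to a point gives the \emph{Reeb graph} $\Gamma$. It is a finite connected graph whose vertices are the critical points. Each edge leaves a vertex either upward or downward; a loop counts once on each side. An extremum has a single edge, and the level components along that edge are spheres. A saddle has one edge on one side, and one or two on the other. If $Y=S^2$, every saddle is trivalent.

\begin{definition}
An extremum $p$ and a saddle $q$ form a \emph{simple pair} if an edge joins them and $q$ has a second edge on the same side.
\end{definition}

If $p$ is a minimum, this means that two level components merge at $q$. So $q$ has index $1$, and its two descending gradient lines enter different edges. If $p$ is a maximum, the same holds for $-f$.

\begin{lemma}\label{lem:pair}
Suppose $f$ has no simple pair.
\begin{itemize}
\item[(a)] If $Y=S^2$, then $f$ has only two critical points.
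\item[(b)] If $\dim Y=3$, then $d(f)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
By assumption, an edge from an extremum to a saddle is the only edge on its side of that saddle.

(a) If there is a saddle, then every extremum is adjacent to a saddle, since $\Gamma$ is connected. Each saddle is trivalent, so it is adjacent to at most one extremum. This gives $d(f)\leq 0$, whereas $d(f)=2$.

(b) Follow an infinite path in $\partial Y$ along which $f$ increases at unit speed. Its image in $\Gamma$ avoids the edges at extrema, whose level components miss $\partial Y$. The image passes through some saddle $q_0$, using an edge on each side, so $q_0$ is adjacent to no extremum. Two adjacent extrema, or a saddle with an extremum on each side, would form a component of $\Gamma$ not containing $q_0$. Neither can occur. Hence sending each extremum to its neighbor is an injection into the set of saddles other than $q_0$.
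\end{proof}

\subsection{Cancelling a pair by raising the function}

We use the simplest case of the classical cancellation theorem, with the support specified as in \cite{Laudenbach}.

\begin{morsethm}
Let $p$ and $q$ be critical points of index $0$ and $1$ of a real Morse function $f$. Suppose one descending gradient line from $q$ converges to $p$ and the other reaches a level below $f(p)$. Stop the second line at that level, and let $U$ be an open neighborhood of the compact arc formed by the two lines. Then $f$ can be changed inside $U$ to a function with no critical point in $U$.
\end{morsethm}

To apply Lemma~\ref{lem:raise}, we need a cancellation that never decreases $f$.

\begin{lemma}\label{lem:cancel}
Let $(p,q)$ be a simple pair. There is a smooth function $u$, with support $Z$ in the interior of $Y$, such that the critical points of $f$ in $Z$ are exactly $p$ and $q$, while $f+u$ has no critical point in $Z$. We can take $u\geq0$ if $p$ is a minimum and $u\leq 0$ if $p$ is a maximum.
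\end{lemma}

\begin{proof}
By symmetry, assume $p$ is a minimum. Consider the subtree of $\Gamma$ made of the edge $pq$ and initial segments, of small height $\delta$, of the other two edges at $q$. Let $N\subset Y$ be its preimage. On $N$ we regard $f$ as real-valued, with $f(q)=0$. The only critical points in $N$ are $p$ and $q$, and the frontier of $N$ in $Y$ lies in the levels $\pm\delta$.

First we raise $p$. Over the edge $pq$, replace $f$ by $\phi\circ f$, where $\phi'>0$, $\phi(s)\geq s$, $\phi(s)=s$ near $0$, and $\phi(f(p))>-\delta$. The result $f_1\geq f$ has the same critical points, and $f_1(N)=[-\delta,\delta]$.

Next we cancel. Use a metric that is a product near $\partial Y$. One descending line from $q$ converges to $p$, and the other descends to the level $-\delta<f_1(p)$. Morse's theorem gives a function $f_2$ with no critical point in $N$ that equals $f_1$ outside a compact set $C$ in the interior of $N$. Here $p,q\in C$. Since $f_2$ has no interior extremum, $f_2(C)\subset(-\delta,\delta)$.

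Finally we raise again. Choose a diffeomorphism $\psi$ of $[-\delta,\delta]$ that is the identity near the endpoints and satisfies
\[\psi(s)\geq s,\qquad \psi\big(\min\nolimits_C f_2\big)>\max\nolimits_C f_1 .\]
Then $\psi\circ f_2$ has no critical point in $N$, and $\psi\circ f_2\geq f_1\geq f$, with the first inequality strict on $C$. The function $u=\psi\circ f_2-f$ vanishes near the frontier of $N$, so it extends by zero to $Y$.

If $\partial Y\neq\emptyset$, multiply $u$ by a cutoff $\kappa$ that depends only on the collar coordinate of a thin collar and vanishes near $\partial Y$. On that collar $f+\kappa u=(1-\kappa)f+\kappa\,\psi\circ f$. Its differential in the directions parallel to $\partial Y$ is a positive multiple of $df$, so no critical point appears.
\end{proof}

\subsection{Extending over the core of a handle}

\begin{lemma}\label{lem:core}
Let $k\in\{2,3\}$ and let $h\colon S^{k-1}\to\R$ be Morse, with only two critical points if $k=2$. Then $h$ has a nonsingular extension $g\colon B^k\to\R$ for which every local minimum of $h$ is negative and every local maximum is positive.
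\end{lemma}

\begin{proof}
Suppose $h$ has two critical points. The Morse lemma and the gradient flow give a diffeomorphism of $S^{k-1}$ that carries $h$ to an affine function of the last coordinate. (For $k=3$, the charts at the two poles are matched by an isotopy of the circle.) This diffeomorphism extends over $B^k$ \cite{Smale}, and the affine function is the required extension.

Otherwise $k=3$, and we induct on the number of critical points. By Lemma~\ref{lem:pair}(a) there is a simple pair $(p,q)$. By symmetry, assume $p$ is a minimum, and take $u\geq0$ from Lemma~\ref{lem:cancel}. By induction $h+u$ has an extension of the required kind. Since $h+u$ has no critical point in the support of $u$, Lemma~\ref{lem:raise} allows us to lower the boundary values by $u$. This gives a nonsingular extension of $h$ in which $p$ and $q$ are negative and all other signs are unchanged.
\end{proof}

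\subsection{The key lemma: extending over a handle}

\begin{definition}
Let $W$ be a $4$-manifold and $F\colon W\to S^1$ a nonsingular map. We say that $F$ is \emph{well signed} on $Y\subset\partial W$ if $F|_Y$ is Morse, its critical points of index $0$ and $1$ are positive, and those of index $2$ and $3$ are negative.
\end{definition}

\begin{lemma}\label{lem:handle}
Let $F$ be nonsingular on $W$ and well signed on $Y$, and put $f=F|_Y$. Let $k\in\{2,3\}$, and let $S$ be a framed $(k-1)$-sphere in the interior of $Y$ that misses the critical points of $f$. Suppose $f|_S$ lifts to a real Morse function, with only two critical points if $k=2$. Let $W'$ be obtained by attaching a sufficiently thin $k$-handle along $S$, and let $Y'\subset\partial W'$ be the surgered copy of $Y$.

Then $F$ extends to a nonsingular map on $W'$ that is well signed on $Y'$, with
\[d(F|_{Y'})=\begin{cases}d(f)-2&\text{if }k=2,\\ d(f)+2&\text{if }k=3.\end{cases}\]
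\end{lemma}

\begin{proof}
\emph{Step 1: the formula.} The framing gives coordinates $z=(v,y)\in S^{k-1}\times\R^{4-k}$ on a neighborhood of $S$ in $Y$ on which $f$ is real-valued and has no critical point. Let $g$ be the extension of $f|_S$ from Lemma~\ref{lem:core}, continued slightly past $\partial B^k$. For $x\in\R^k$ write $x=(1-t)v$, where $t=1-|x|$, and define
\[G(x,y)=g(x)+\kappa(t)\big(f(v,y)-f(v,0)\big),\]
where $\kappa=1$ near $0$ and $\kappa=0$ for $t\geq\frac12$. Thus $G=f$ when $t=0$, and $G=g$ when $y=0$.

We claim that $W$ has collar coordinates $(z,t)$ near $S$, with $t\leq0$, in which $F=G$. Since $df\neq0$ near $S$, there is an outward vector field tangent to the levels of $F$. Its flow gives collar coordinates in which $F(z,t)=f(z)$. Let $\varphi_s$ be the local flow of a vector field $\xi$ on $Y$ with $df(\xi)=1$. The change of coordinates
\[(z,t)\longmapsto\big(\varphi_{G(z,t)-f(z)}(z),\,t\big)\]
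is the identity when $t=0$ and pulls $F$ back to $G$. This proves the claim, so $G$ continues $F$ smoothly into the region $t\geq0$.

\smallskip
\emph{Step 2: the handle.} Fix a function $\rho\colon[0,\infty)\to[1,2]$ with $\rho(0)=2$, with $\rho''>0$ on $(0,1)$, and with $\rho=1$ on $[1,\infty)$. Choose it so that its graph and the ray $\{0\}\times[2,\infty)$ form a smooth curve. Then $\rho'$ takes each negative value exactly once on $(0,1)$. For small $\eps>0$, take
\[W'=W\cup\{(x,y) : |x|\leq1,\ |y|\leq\eps\rho(t/\eps)\},\]
and extend $F$ by $G$. Since $g$ is nonsingular, $\partial_xG\neq0$ on the whole handle when $\eps$ is small. So $F$ is nonsingular on $W'$, and $F|_{Y'}$ has no critical point on the tube $\{t\geq\eps,\ |y|=\eps\}$. All new critical points therefore lie in the rounded corner
\[S\times\eps T,\qquad T=\{(t,y) : 0\leq t\leq1,\ |y|=\rho(t)\}.\]

\smallskip
\emph{Step 3: the new critical points.} At the point $(v,\eps\sigma)$, with $\sigma\in T$, Taylor's formula gives
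\[F=f(v,0)+\eps\,\ell_v(\sigma)+O(\eps^2),\qquad \ell_v(t,y)=\lambda(v)\,t+\langle\mu(v),y\rangle,\]
where $\lambda=\partial_tg$ and $\mu=\partial_yf$ along $S$. The critical point equations $\partial_vF=0$ and $\eps^{-1}\partial_\sigma F=0$ extend smoothly to $\eps=0$. There they say that $v$ is critical for $f|_S$ and $\sigma$ is critical for $\ell_v|_T$.

Fix a critical point $v$ of $f|_S$. Then $\lambda\neq0$ at $v$ because $dg\neq0$, and $\mu\neq0$ because $df\neq0$. In particular $\ell_v|_T$ has no critical point on $\partial T$. In the interior of $T$, write $y=\rho(t)w$ with $w\in S^{3-k}$, so that
\[\ell_v=\lambda t+\rho(t)\langle\mu,w\rangle .\]
This has exactly one critical point, given by $w=\operatorname{sign}(\lambda)\,\mu/|\mu|$ and $\rho'(t)=-|\lambda|/|\mu|$, and it is nondegenerate. If $\lambda>0$, it is a maximum in $w$ and a minimum in $t$, so its index is $3-k$. If $\lambda<0$, it is a minimum in $w$ and a maximum in $t$, so its index is $1$.

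By the implicit function theorem and the compactness of $S\times T$, for small $\eps$ there is exactly one new critical point of $F|_{Y'}$ for each critical point $v$ of $f|_S$. Its Hessian has the form
\[\begin{pmatrix}P+O(\eps)&O(\eps)\\ O(\eps)&\eps Q+O(\eps^2)\end{pmatrix},\]
where $P$ and $Q$ are the Hessians of $f|_S$ and $\ell_v|_T$. So it is nondegenerate, and its index is the sum of the indices of $P$ and $Q$. Its sign is that of $\lambda$, because $\partial_t$ points out of $W'$ there.

\smallskip
\emph{Step 4: the count.} The number $\lambda$ is the inward derivative of $g$ on $\partial B^k$. By Lemma~\ref{lem:core}, it is positive at minima of $f|_S$ and negative at maxima. So the indices and signs of the new critical points are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
critical point of $f|_S$&minimum&saddle&maximum\\ \hline
$k=2$&$(1,+)$&none&$(2,-)$\\
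$k=3$&$(0,+)$&$(1,+)$ or $(2,-)$&$(3,-)$
\end{tabular}
\end{center}
A small perturbation near these points makes the critical values distinct, and then $F$ is well signed on $Y'$. For $k=2$ we have added two saddles. For $k=3$, extrema give extrema and saddles give saddles, so $d$ increases by $d(f|_S)=2$.
\end{proof}

\section{From the knot complement to the disk complement}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:handles}}

\begin{proof}
Start with $F(z,t)=f_0(z)$ on $X\times I$. This map is nonsingular and well signed on $X\times1$, where it has no critical points. We will not change it near $X\times0$ or $\partial X\times I$.

Apply Lemma~\ref{lem:handle} to each $2$-handle, taking each thin enough to miss the other attaching circles. Then apply it to each $3$-handle in turn. This is possible because a small isotopy makes the attaching sphere miss the critical points and makes the restriction of $F$ to it Morse, and every map $S^2\to S^1$ lifts to $\R$. We obtain a nonsingular map $F\colon W\to S^1$ that is well signed on $Y$. Its restriction $f=F|_Y$ satisfies
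\[d(f)=-2n+2n=0 .\]

Suppose $f$ has a critical point. By Lemma~\ref{lem:pair}(b) it has a simple pair $(p,q)$. If $p$ is a minimum, then $p$ and $q$ have indices $0$ and $1$, so both are positive. If $p$ is a maximum, they have indices $3$ and $2$, so both are negative. In either case Lemma~\ref{lem:raise} applies to the function $u$ of Lemma~\ref{lem:cancel}. It removes $p$ and $q$ and leaves $F$ nonsingular and well signed, still with $d(f)=0$. Repeat until $f$ has no critical point.

Now $F$ is a submersion on $W$, on the faces $X\times0$, $\partial X\times I$ and $Y$, and on the corners between them. By Ehresmann's theorem, $F$ and $F|_Y$ are fibrations.
\end{proof}

\subsection{Identifying the fiber}

The next statement combines \cite[Theorem 10.2]{Hempel} with the Poincar\'e conjecture, proved by Perelman (see \cite{MT}). These results are used only in this subsection.

\begin{productthm}
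Let $M$ be a connected $3$-manifold with no sphere in its boundary, and let $R\subset\partial M$ be a connected surface other than a disk. If $\pi_1(R)\to\pi_1(M)$ is an isomorphism, then $(M,R)\cong(R\times I,R\times0)$.
\end{productthm}

\begin{lemma}\label{lem:fiber}
Let $H$ be a connected $3$-manifold with connected boundary, and let $\Sigma\subset\partial H$ be a connected surface with one boundary circle. If $\pi_1(\Sigma)\to\pi_1(H)$ is onto, then $H$ is a compression body: it is obtained from $\Sigma\times I$ by attaching $2$- and $3$-handles to one end.
\end{lemma}

\begin{proof}
Compress $\Sigma$ into $H$ for as long as possible. This produces a submanifold $C\subset H$, built from $\Sigma\times I$ by attaching $2$-handles, whose frontier components $R_j$ are incompressible in the complement of $C$. By the loop theorem, the $R_j$ are $\pi_1$-injective in that complement. They are also $\pi_1$-injective in $C$, which is obtained from $\bigsqcup R_j\times I$ by attaching $1$-handles.

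So $\pi_1(H)$ is the fundamental group of a graph of groups in which the vertex group $\pi_1(C)$ is the whole group. By the normal form theorem, each component $H_j$ of $\overline{H\setminus C}$ meets $C$ in a single surface $R_j$, and $\pi_1(R_j)\to\pi_1(H_j)$ is an isomorphism. Each $\partial H_j$ is connected, because $\partial H$ and $\partial\Sigma$ are.

If $R_j$ is a disk or a sphere, then $H_j$ is simply connected, and so is a ball. Otherwise $R_j$ has positive genus and $H_j\cong R_j\times I$. In that case $R_j$ is not closed, since $\partial H_j$ is connected. Thus the closed $R_j$ bound balls, which are the $3$-handles, and the one remaining $H_j$ is a collar.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:disk} and~\ref{thm:conc}}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $f_0\colon X_K\to S^1$ be the fibration and let $W=(S^3\times I)\setminus\nu(A)$. Isotope the $n$ bands to be transverse. Since $\chi(A)=0$, the annulus $A$ has $n$ minima.

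We use the standard handle decomposition of a surface complement \cite[\S6.2]{GS}. As we descend from $K$, each saddle adds a $2$-handle to $X_K\times I$ and each minimum adds a $3$-handle. The far end is $X_J$, which is connected. To describe the $2$-handle of a band, thicken its core arc $\alpha$ in the direction normal to the band and prolong it slightly at both ends. This gives a disk $\Delta$ that meets $K$ in the two endpoints of $\alpha$. The attaching circle is $\partial\Delta$, and the core of the handle is $\Delta$ pushed below the saddle.

The circle $\partial\Delta$ can be drawn as four arcs: two parallel copies of $\alpha\cap X_K$, alternating with two almost complete meridians of $K$. The map $f_0$ has no critical point on any of these arcs. For the copies of $\alpha$, this is the transversality hypothesis. The two copies of $\alpha$ are traversed in opposite directions. So are the two meridians, because the band respects the orientation of $K$, and hence $K$ crosses $\Delta$ with opposite signs. It follows that $f_0$ has degree zero on $\partial\Delta$ and changes direction at exactly two of the four corners. Rounding the corners leaves one nondegenerate maximum and one nondegenerate minimum. Theorem~\ref{thm:handles} now extends $f_0$ to a fibration $F\colon W\to S^1$ that restricts to a fibration of $X_J$.

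Let $\Sigma$, $\Sigma'$ and $H$ be the fibers in $X_K$, $X_J$ and $W$ over one point. All three are connected, because $F$ has degree $\pm1$ on meridians. So $\partial H=\Sigma\cup(\partial\Sigma\times I)\cup\Sigma'$ is connected. The map $\pi_1(X_K)\to\pi_1(W)$ is onto, since we attached only $2$- and $3$-handles. Passing to the kernels of the maps to $\pi_1(S^1)$ shows that $\pi_1(\Sigma)\to\pi_1(H)$ is onto. By Lemma~\ref{lem:fiber}, $H$ is a compression body from $\Sigma$ to $\Sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Cut $B^4$ along a $3$-sphere just above the lowest minimum of $D$. The outer part of $D$ is a ribbon concordance, with the same bands, from $K$ to an unknot $J$. Let $W$ be its complement. The inner part is a trivial disk, whose complement is a collar $X_J\times I$. So $B^4\setminus\nu(D)$ is diffeomorphic, relative to $X_K$, to $W$ with the corner along $\partial X_J$ rounded.

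Theorem~\ref{thm:conc} extends the fibration over $W$. The extension is a product near that corner, so it remains a fibration after rounding. The fiber $\Sigma'$ of the solid torus $X_J$ is a disk. Turned upside down, the compression body $H$ is therefore a union of balls and $1$-handles, so it is a handlebody.
\end{proof}

\section{Final comments}\label{sec:comments}

\begin{remark}
Theorem~\ref{thm:handles} has a converse. Suppose a cobordism $W$ from $X$ to $Y$ is fibered, and its fiber is obtained from $\Sigma\times I$ by attaching $n$ $2$-handles, where $\Sigma$ is the fiber of $X$. Each of these contributes a $2$-handle and a $3$-handle to the mapping torus $W$ (compare \cite[\S3]{LM}). The $2$-handles of $W$ are attached along disjoint curves in one fiber of $X$, and a slight tilt gives each curve one maximum and one minimum. So Question~\ref{q:main}, which we do not settle, is equivalent to the following.
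\end{remark}

\begin{question}
Does the complement of every ribbon disk for a fibered knot have a handle decomposition as in Theorem~\ref{thm:handles}?
\end{question}

\begin{remark}
Miller deduces her theorems from a criterion \cite[Theorem 1.10]{Miller} saying that a ``valid'' movie of maps $F_t$, with nonsingular first and last frames, assembles to a fibration $F$. In our proof Ehresmann's theorem takes its place. The link is the chain rule. Along a path $x_t$ of critical points of $F_t$ we have $\frac{d}{dt}F_t(x_t)=dF(\dot x_t)$, so her requirement that critical values move with nonzero speed says that $F$ is nonsingular at those points. Her interior singularities of types II and III are the critical points whose signs are as in a well signed map.
\end{remark}

\end{document}
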